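\documentclass{amsart}
\usepackage{fullpage,amssymb}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ai}{Ai}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{rhp}{Riemann--Hilbert Problem}[section]
\numberwithin{equation}{section}

\title[Random matrices with source and a quartic field]
{Random matrices with external source and a quartic field:
a short proof of McLaughlin's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McLaughlin proved that Hermitian random matrices with external field $x^4/4$
and a large source with eigenvalues $\pm a$ are governed by a cubic algebraic
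curve, and deduced bulk and edge universality. We give a short elementary proof
that the curve exists and has all the required properties. Its roots are the
images of the roots of a Gaussian curve under one increasing cubic polynomial,
and the variational inequalities follow from this fact and Vieta's formulas.
The argument applies to every $a>(32/27)^{1/4}$. A derivation of the limiting
density and of universality is included.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Random Matrices with Source}

Let $M$ be an $n\times n$ Hermitian matrix drawn from the probability measure
proportional to
\begin{equation}\label{model}
e^{-n\Tr(V(M)-AM)}\,dM ,
\end{equation}
where the Hermitian matrix $A$ has $n_1$ eigenvalues equal to $-a$ and
$n_2=n-n_1$ equal to $a>0$. Put
\[
V_1(z)=V(z)+az,\qquad V_2(z)=V(z)-az .
\]
We number the rows and columns of $3\times3$ matrices by $0,1,2$ and write
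$E_{lm}$ for the matrix units. Contours run from left to right, and the signs
$\pm$ mark boundary values from above and from below. The eigenvalue
statistics of $M$ are encoded in the following problem.

\begin{rhp}\label{rhpY}
Find a $3\times 3$ matrix function $Y$ such that
\begin{enumerate}
\item[(a)] $Y$ is analytic off the real axis;
\item[(b)] $Y_+=Y_-\,(I+e^{-nV_1}E_{01}+e^{-nV_2}E_{02})$ on $\R$;
\item[(c)] $Y(z)=(I+\bigO(1/z))\diag(z^n,z^{-n_1},z^{-n_2})$ as $z\to\infty$.
\end{enumerate}
\end{rhp}

Zinn-Justin \cite{ZJ} found that the eigenvalues form a determinantal point
process. Bleher and Kuijlaars \cite{BK1} showed that Problem \ref{rhpY} has a
unique solution, that $\det Y=1$, and that a correlation kernel is
\begin{equation}\label{kernel}
K_n(x,y)=\frac{1}{2\pi i(x-y)}\sum_{j=1}^2 e^{-nV_j(y)}
\bigl[Y_+(y)^{-1}Y_+(x)\bigr]_{j0}.
\end{equation}
In \cite{BK2} they determined its large $n$ behavior for $V=x^2/2$, $n_1=n_2$
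and $a>1$, using the roots of Pastur's cubic equation \cite{P}.

McLaughlin \cite{M} listed the equalities and inequalities that such an
analysis requires for a general $V$, and showed that they lead to a cubic
equation. For $V=x^4/4$ and $n_1=n_2$ the equation is
\begin{equation}\label{curve}
w^3-z^3w^2+(z^2+\alpha)w+a^2z^3+\beta z=0 .
\end{equation}
His main theorem \cite[Theorem 6.1]{M} states that for large $a$ one can choose
$\alpha$ and $\beta$ so that the roots meet all the requirements. The proof
starts from the discriminant of \eqref{curve}, of degree $12$, and locates
$(\alpha,\beta)$ by two further rounds of resultants. It then follows the
branches of Cardano's formula with the help of expansions in $a$.

Two later approaches treat all even quartic fields, including phases that we do
not consider. Aptekarev, Lysov and Tulyakov \cite{ALT1,ALT2} start from an
ansatz for the curve and find the genus zero curves; theirs is the closest
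earlier work. (For its description we rely on the authors' abstracts and on
\cite{MFS}.) Bleher, Delvaux and Kuijlaars \cite{BDK} obtain the curve from a
constrained vector equilibrium problem, and identify the phases through
discriminants and a continuity argument. In view of these papers we claim no
novelty for the values of $\alpha$ and $\beta$ or for the range of $a$.

Our contribution is a direct proof. It uses no discriminant, resultant,
solution by radicals, potential theory, or perturbation or continuation in $a$.
The contents are as follows.
\begin{enumerate}
\item In Section \ref{sec:curve} we introduce
\[
z=t+\frac{kt}{t^2-p^2},\qquad w=t^3+3kt,
\]
read off the three branches $t(z)$ from the graph of the first function, and
derive two identities from Vieta's formulas.
\item In Section \ref{sec:exist} we deduce McLaughlin's theorem for all
$a>(32/27)^{1/4}$. Sections \ref{sec:curve} and \ref{sec:exist} contain the
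whole proof and rely on no result from the literature.
\item In Sections \ref{sec:rh} and \ref{sec:stat} we derive its consequences,
namely the limiting density and bulk and edge universality. This part follows
the steepest descent method of \cite{DKMVZ,BK2} and applies to a general
external field in the ``one-cut'' case.
\end{enumerate}

{\bf Remark:} Two ingredients are borrowed. The first is the form of the
parametrization. It is the one used for genus zero curves of matrix models in
an external field in \cite{EO,EKR}. The second is the map $t\mapsto z$, which
is Pastur's map up to a dilation. Bleher and Kuijlaars \cite[Section 3]{BK2}
describe its sheets, and obtain the Gaussian inequalities from the order of its
branches. The observation here is that this order passes to the quartic case
with almost no computation.

\section{An algebraic curve}\label{sec:curve}

Fix $a>a_*:=(32/27)^{1/4}$. As $k$ increases from $0$ to $1/\sqrt6$, the left
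side of
\begin{equation}\label{defk}
\frac1{27k^3}+\frac1{3k}-4k^3=a^2
\end{equation}
decreases from $+\infty$ to $a_*^2$. Let $k\in(0,1/\sqrt6)$ be the solution,
and put $p=\sqrt{1/(3k)-k}$. The left side of \eqref{defk} equals
$p^2(p^2+3k)^2$, so
\begin{equation}\label{kp}
0<k<p^2,\qquad p^3+3kp=a,\qquad 3k(p^2+k)=1 .
\end{equation}
Define
\[
Z(t)=t+\frac{kt}{t^2-p^2},\qquad W(t)=t^3+3kt .
\]
The equalities in \eqref{kp} say that $W(p)=a$ and $kW'(p)=1$. The equation
$Z(t)=z$ is the cubic
\begin{equation}\label{cubic}
t^3-zt^2-(p^2-k)t+p^2z=0 .
\end{equation}

{\bf Remark:} These formulas are easy to guess. Three sheets joined along two
cuts form a sphere, on which $z$ has three simple poles; with the symmetry
$z\mapsto-z$ this gives $Z$. The function $w$ should have a pole at only one of
these points, where $w=z^3+\bigO(1/z)$. So $W$ is the polynomial part of $Z^3$.

\begin{lemma}\label{lem:t}
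There are numbers $0<\gamma_1<\gamma_2$ such that, with
$I_2=[\gamma_1,\gamma_2]$ and $I_1=-I_2$, the roots of \eqref{cubic} can be
labeled $t_2(z)$, $t_1(z)=-t_2(-z)$ and $t_0(z)=z-t_1(z)-t_2(z)$, and the
following hold.
\begin{enumerate}
\item[(a)] $t_2$ is analytic in $\C\setminus I_2$ with continuous boundary
values, is positive on $\R\setminus I_2$, and satisfies
$t_2(z)=p+k/(2z)+\bigO(z^{-2})$ as $z\to\infty$.
\item[(b)] For $j=1,2$ we have $t_j^\pm=t_0^\mp=\overline{t_j^\mp}$ on $I_j$,
and $\Im t_j^+<0$ in the interior of $I_j$.
\item[(c)] On $\R\setminus(I_1\cup I_2)$ the roots are real. There $t_0>t_2$ to
the right of $I_2$, and $t_0<t_2$ to the left of $I_2$.
\end{enumerate}
\end{lemma}

{\bf Proof}

The even function $Z'(t)=1-k(t^2+p^2)/(t^2-p^2)^2$ is positive at $0$, because
$k<p^2$. It tends to $-\infty$ at $\pm p$ and to $1$ at infinity. Its four
zeros are therefore real and simple; call them $\pm\tau_1,\pm\tau_2$, with
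$0<\tau_1<p<\tau_2$. Put $\gamma_j=Z(\tau_j)$. Since $Z(t)<t$ on $(0,p)$ and
$Z(t)>t$ on $(p,\infty)$, we have $0=Z(0)<\gamma_1<\gamma_2$. The following
table lists the intervals that $Z$ maps bijectively, with their images in
$\overline\R=\R\cup\{\infty\}$:
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
t&(-\infty,-\tau_2)&(-\tau_2,-\tau_1)&(-\tau_1,\tau_1)&(\tau_1,\tau_2)&(\tau_2,\infty)\\
\hline
Z(t)&(-\infty,-\gamma_2)&\overline\R\setminus I_1&(-\gamma_1,\gamma_1)&
\overline\R\setminus I_2&(\gamma_2,\infty)
\end{array}
\end{equation}

Let $t_2$ be the inverse of $Z$ on $(\tau_1,\tau_2)$. It is analytic near the
arc $\overline\R\setminus I_2$. It continues to the upper and lower half planes,
since these are simply connected and contain no critical value of $Z$. Its
boundary values are continuous because the roots of \eqref{cubic} depend
continuously on $z$. As $Z$ has residue $k/2$ at $p$, we obtain (a).

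Since $Z$ is odd, $t_1$ is a second root, and $t_0$ is the third because the
roots add up to $z$. On $\R\setminus(I_1\cup I_2)$ the root $t_0$ lies in the
first, third or fifth interval of \eqref{table}, which gives (c).

In the interior of $I_2$ the table shows that the only real root is the simple
root $t_1$. Hence $t_2^+$ and $t_0^+$ are non-real and conjugate, while
$t_m^-=\overline{t_m^+}$ by Schwarz reflection. Finally, $\Im t_2$ has no zero
in the upper half plane, as $Z$ is real on $\R$, and it is negative near
$i\infty$. This proves (b) for $j=2$, and $j=1$ follows by symmetry. $\Box$

\begin{lemma}\label{lem:r}
The functions $r_m=W(t_m)$, $m=0,1,2$, satisfy
\begin{align}
r_0+r_1+r_2&=z^3,\label{sum}\\
r_2-r_0&=(t_2-t_0)\bigl(z(z-t_1)+p^2+2k\bigr).\label{diff}
\end{align}
\end{lemma}

{\bf Proof}

By \eqref{cubic}, $r_m=zt_m^2+(p^2+2k)t_m-p^2z$. Adding these equations and
using $\sum t_m=z$ and $\sum t_m^2=z^2+2(p^2-k)$ gives \eqref{sum}. Subtracting
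two of them and using $t_0+t_2=z-t_1$ gives \eqref{diff}. $\Box$

\section{The existence theorem for the quartic external field}\label{sec:exist}

In this section $V=x^4/4$, so that $V_1'=z^3+a$ and $V_2'=z^3-a$. Items
(1)--(7) below are those of \cite[Theorem 6.1]{M}, where $r_0$ is called $r_3$.
Item (8) is the edge condition noted there after the proof.

\begin{theorem}\label{thm:main}
Let $a>(32/27)^{1/4}$, let $k$ and $p$ be as in Section \ref{sec:curve}, and set
\begin{equation}\label{ab}
\alpha=-(p^2-k)(p^2+2k)^2,\qquad \beta=3kp^2(p^2+2k)^2 .
\end{equation}
\begin{enumerate}
\item The roots of \eqref{curve} are $r_0,r_1,r_2$. As $z\to\infty$,
\[
r_0=z^3-\frac1z+\bigO(z^{-2}),\qquad
r_1=-a+\frac1{2z}+\bigO(z^{-2}),\qquad
r_2=a+\frac1{2z}+\bigO(z^{-2}).
\]
\item The functions $f_1=r_1+a$ and $f_2=r_2-a$ both equal
$1/(2z)+\bigO(z^{-2})$ as $z\to\infty$.
\item $f_2$ is analytic off $I_2=[\gamma_1,\gamma_2]$, where
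$0<\gamma_1<\gamma_2$.
\item $f_1$ is analytic off $I_1=[-\gamma_2,-\gamma_1]$.
\item The boundary values are continuous, and
\[
f_1^++f_1^-+f_2=V_1'\ \text{ on } I_1,\qquad
f_2^++f_2^-+f_1=V_2'\ \text{ on } I_2 .
\]
\item $\frac1i(f_j^+-f_j^-)<0$ in the interior of $I_j$, for $j=1,2$.
\item The variational inequalities are strict:
\begin{align*}
\int_{-\gamma_2}^x\Re\bigl(f_1^++f_1^-+f_2^--V_1'\bigr)\,ds&<0
\quad\text{for } x\in\R\setminus I_1,\\
\int_{\gamma_2}^x\Re\bigl(f_2^++f_2^-+f_1^--V_2'\bigr)\,ds&<0
\quad\text{for } x\in\R\setminus I_2 .
\end{align*}
\item At both endpoints of $I_j$, the jump $f_j^+-f_j^-$ vanishes exactly like
a square root.
\end{enumerate}
\end{theorem}

{\bf Proof of (1)--(4):} Lemma \ref{lem:t}(a) gives (3) and (4), and also
\[
r_2=W(p)+\frac{kW'(p)}{2z}+\bigO(z^{-2})=a+\frac1{2z}+\bigO(z^{-2}).
\]
The other expansions follow from $r_1(z)=-r_2(-z)$ and \eqref{sum}.

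Let $s_2=r_0(r_1+r_2)+r_1r_2$ and $s_3=r_0r_1r_2$. These are symmetric
polynomials in the roots of \eqref{cubic}, hence polynomials in $z$. Replacing
$z$ by $-z$ negates the set of roots, so $s_2$ is even and $s_3$ is odd. The
expansions now force $s_2=z^2+\alpha$ and $s_3=-a^2z^3-\beta z$ for some
constants $\alpha,\beta$. Together with \eqref{sum}, this says that
$r_0,r_1,r_2$ are the roots of \eqref{curve}. To find the constants, take
$z=0$, where $t_2=-t_1=\sqrt{p^2-k}$, $t_0=0$ and $t_0'=p^2/(p^2-k)$. We get
$\alpha=-W(t_2(0))^2$ and $\beta=-3k\alpha\,t_0'(0)$, which is \eqref{ab}.

\medskip

Since $f_1(z)=-f_2(-z)$ and $V_1'(z)=-V_2'(-z)$, it suffices to prove the
remaining items for $j=2$.

\medskip

{\bf Proof of (5):} By \eqref{sum}, on the whole real axis
\begin{equation}\label{EL}
f_2^++f_2^-+f_1^--V_2'=r_2^+-r_0^- .
\end{equation}
The right side vanishes on $I_2$ by Lemma \ref{lem:t}(b). Continuity comes from
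Lemma \ref{lem:t}(a).

\medskip

{\bf Proof of (6) and (8):} For $x\in I_2$, Lemma \ref{lem:t}(b) and
\eqref{diff} give
\[
\tfrac1i(f_2^+-f_2^-)=\tfrac1i(r_2^+-r_0^+)
=2\Im t_2^+\cdot\bigl(x(x-t_1)+p^2+2k\bigr).
\]
The last factor is positive on $I_2$, because $t_1<0<x$ there. The factor
$\Im t_2^+$ is negative in the interior. It vanishes exactly like a square root
at $\gamma_1$ and $\gamma_2$, because $\tau_1$ and $\tau_2$ are simple zeros of
$Z'$.

\medskip

{\bf Proof of (7):} By \eqref{EL} the integrand is $\Re(r_2^+-r_0^-)$, and it
vanishes on $I_2$. It is enough to show that it is negative to the right of
$I_2$ and positive to the left. Outside $I_1$ this is Lemma \ref{lem:t}(c),
since $W$ is strictly increasing on $\R$. For $x\in I_1$ the numbers $r_0^-$
and $r_1^-$ are conjugate, so $2\Re r_0^-=x^3-r_2$ by \eqref{sum}. Therefore
\[
\Re(r_2-r_0^-)=\tfrac12\,(3r_2-x^3)>0,
\]
because $r_2=W(t_2)>0>x$. This proves the theorem. $\Box$

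\medskip

{\bf Remark:} For large $a$, \eqref{defk} and \eqref{ab} give
\[
\alpha=-a^2+a^{2/3}+\tfrac1{27}a^{-2}+\bigO(a^{-10/3}),\qquad
\beta=a^{4/3}-\tfrac13+\bigO(a^{-8/3}),
\]
in agreement with the expansions in \cite[Lemma 6.1]{M}. As $a$ decreases to
$a_*$, we have $k/p^2\to1$ and $\gamma_1\to0$, so the two intervals meet at the
origin.

\section{Analysis of the Riemann--Hilbert problem in the ``one-cut'' case}
\label{sec:rh}

The rest of the paper does not use the form of $V$. Let $V$ be entire and real
on $\R$, with $V(x)/|x|\to+\infty$ as $x\to\pm\infty$. Let $n\to\infty$ with
$x_j=n_j/n>0$ fixed, and write $j'=3-j$. We assume that there are disjoint
intervals $I_j=[b_j,d_j]$ and functions $f_j$, $j=1,2$, with the following
properties.
\begin{itemize}
\item[A.] $f_j$ is analytic off $I_j$ with continuous boundary values, is real
on $\R\setminus I_j$, and equals $x_j/z+\bigO(z^{-2})$ at infinity.
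\item[B.] Items (5)--(7) of Theorem \ref{thm:main} hold, the $j$th integral in
(7) starting from a point of $I_j$.
\item[C.] Let $\rho=\frac{i}{2\pi}(f_j^+-f_j^-)$ on $I_j$, and $\rho=0$ off
$I_1\cup I_2$. At each endpoint $\delta$ of $I_j$ we have
$\rho(x)\sim\frac{c_\delta}{\pi}|x-\delta|^{1/2}$ as $x\to\delta$ in $I_j$,
with $c_\delta>0$.
\end{itemize}
This is the one-cut ``ideal situation'' of \cite{M}, in differentiated form.
Theorem \ref{thm:main} provides it for $V=x^4/4$, $x_1=x_2=1/2$ and $a>a_*$.

We quote two standard tools; see \cite[Chapter 7]{D} and \cite{DKMVZ}. Put
$\sigma_3=\diag(1,-1)$, $J=\sm{0}{1}{-1}{0}$ and
$C=\frac1{\sqrt2}\sm{1}{-i}{-i}{1}$.
\begin{itemize}
\item {\it The Airy matrix.} There is a locally bounded $2\times2$ matrix
function $\Psi$ of determinant $1$, analytic off four rays, with jumps
$\sm1101$ on $(0,\infty)$, $J$ on $(-\infty,0)$, and $\sm1011$ on
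$\arg\zeta=\pm2\pi/3$. Its first column is $\sqrt{2\pi}\,(\Ai,-i\Ai')^T$ for
$|\arg\zeta|<2\pi/3$, and
\[
\Psi(\zeta)=\zeta^{-\sigma_3/4}C^{-1}\bigl(I+\bigO(\zeta^{-3/2})\bigr)
e^{-\frac23\zeta^{3/2}\sigma_3},\qquad\zeta\to\infty .
\]
\item {\it The small norm estimate.} Suppose that $R$ is analytic off a fixed
finite union of smooth arcs and rays, is bounded, and tends to $I$ at infinity.
If its jump differs from $I$ by $\bigO(1/n)$ in $L^1\cap L^\infty$, then
$R=I+\bigO(1/n)$ uniformly on compact sets off the contour.
\end{itemize}
When we work near $I_j$ and $X$ is a $2\times2$ matrix, $\langle X\rangle$
denotes the $3\times3$ matrix with the block $X$ in the rows and columns $0,j$,
the entry $1$ in position $(j',j')$, and zeros elsewhere.

\subsection{First transformation: separating the two weights}

Let $G_j=x_j\log z+\bigO(1/z)$ be the primitive of $f_j$ on
$\C\setminus(-\infty,d_j]$, and let $G=G_1+G_2$. Since $nx_j$ is an integer,
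$e^{nG_j}$ is analytic off $I_j$. Put
\[
\phi_j=V_j-2G_j-G_{j'}-\ell_j .
\]
Near $I_j$ we use the branch of $G_{j'}$ continued from the upper half plane,
and we choose the constant $\ell_j$ so that $\phi_j(d_j)=0$. Neither
$e^{n\phi_j}$ nor the continuous function $\Re\phi_j$ depends on the branch.
Condition B gives
\begin{equation}\label{phi}
\phi_j^-=-\phi_j^+=G_j^+-G_j^-=2\pi i\int_x^{d_j}\rho\,ds\quad\text{on } I_j,
\qquad \Re\phi_j>0\quad\text{on }\R\setminus I_j .
\end{equation}
In particular $\int_{I_j}\rho=x_j$. The function
$h_j=\phi_j'/\sqrt{(z-b_j)(z-d_j)}$ has no jump on $I_j$ and has removable
singularities at the endpoints, so it is analytic near $I_j$. By B and C it is
positive on $I_j$.

Choose disjoint closed rectangles $U_j$, with $I_j$ in the interior of $U_j$,
such that $\Re\phi_{j'}>0$ on $U_j$. Let
$\widetilde Y=Y(I-e^{-nV_{j'}}E_{0j'})$ in the part of $U_j$ above the axis,
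and $\widetilde Y=Y$ elsewhere. Because $E_{01}E_{02}=E_{02}E_{01}=0$, this
moves the jump $I+e^{-nV_j}E_{0j}$ to a contour $\Gamma_j$ that follows $\R$
except for a detour over the top of $U_{j'}$. Where $\Gamma_1$ and $\Gamma_2$
overlap, their jumps multiply. Only one weight now appears near each interval.
The entries of $Y(y)^{-1}Y(x)$ in \eqref{kernel} are unchanged.

With $L=\diag(1,e^{n\ell_1},e^{n\ell_2})$, set
\[
T=L^{-1}\,\widetilde Y\,\diag(e^{-nG},e^{nG_1},e^{nG_2})\,L .
\]
Then $T(\infty)=I$. The jump of $T$ is $I+e^{-n\phi_j}E_{0j}$ on
$\Gamma_j\setminus I_j$. On $I_j$, by \eqref{phi}, it is
\[
\left\langle\begin{pmatrix}e^{n\phi_j^+}&1\\0&e^{n\phi_j^-}\end{pmatrix}\right\rangle
=(I+e^{n\phi_j^-}E_{j0})\,\langle J\rangle\,(I+e^{n\phi_j^+}E_{j0}).
\]

\subsection{Second transformation: opening lenses}

Since $(\phi_j^\pm)'=\pm2\pi i\rho$, the Cauchy--Riemann equations give
$\Re\phi_j<0$ just above and just below the interior of $I_j$. Open a lens
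around $I_j$, inside $U_j$, whose two lips lie in this region. Put
$S=T(I-e^{n\phi_j}E_{j0})$ in the upper half of the lens,
$S=T(I+e^{n\phi_j}E_{j0})$ in the lower half, and $S=T$ outside the lenses. The
jumps of $S$ are $\langle J\rangle$ on $I_j$, $I+e^{n\phi_j}E_{j0}$ on the lips,
and $I+e^{-n\phi_j}E_{0j}$ on $\Gamma_j\setminus I_j$.

\subsection{The approximation}

Take three copies of the sphere, and join sheet $j$ to sheet $0$ crosswise along
$I_j$ for $j=1,2$. By the Riemann--Hurwitz formula the surface has genus zero.
It therefore has a global coordinate $t$ in which
\[
z=Z(t)=t+\frac{k_1}{t-p_1}+\frac{k_2}{t-p_2},\qquad k_1k_2\ne0,
\]
where $\infty,p_1,p_2$ are the points at infinity of sheets $0,1,2$. Let $t_m(z)$
be the value of $t$ on sheet $m$. In the quartic case these are the functions of
Lemma \ref{lem:t}.

The arcs $t_0^+(I_1)$ and $t_0^+(I_2)$ join the four simple zeros of $Z'$ in
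pairs, and the poles of $Z'$ are double. Hence
\[
\nu(t)=Z'(t)^{-1/2}\Bigl(1,\ \frac1{t-p_1},\ \frac1{t-p_2}\Bigr)^T
\]
has a branch that is analytic off these arcs and changes sign across them. The
matrix $(\nu(\infty),\nu(p_1),\nu(p_2))$ is diagonal and invertible. Define
\[
N=\bigl(\nu(\infty),\nu(p_1),\nu(p_2)\bigr)^{-1}\bigl(\nu(t_0),\nu(t_1),\nu(t_2)\bigr).
\]
On $I_j$ we have $\nu(t_0)_+=-\nu(t_j)_-$ and $\nu(t_j)_+=\nu(t_0)_-$, that is,
$N_+=N_-\langle J\rangle$. Also $N(\infty)=I$, and
$N=\bigO(|z-\delta|^{-1/4})$ at each endpoint $\delta$. By Liouville's theorem
$\det N=1$.

{\bf Remark:} This is the construction of \cite[Section 6]{BK2}. It has to be
made in the variable $t$. The root $w$ is a global coordinate in the Gaussian
case, but in the quartic case it has degree three on the surface.

\medskip

In a small disk around $d_j$, the function $\zeta=(\frac34\phi_j)^{2/3}$ is
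conformal because $h_j(d_j)>0$, and $\zeta'(d_j)=c_{d_j}^{2/3}$ by C. In this
disk let the lips be the curves $\arg\zeta=\pm2\pi/3$, and put
\begin{equation}\label{local}
P=H\,\bigl\langle n^{\sigma_3/6}\,\Psi(n^{2/3}\zeta)\,e^{n\phi_j\sigma_3/2}\bigr\rangle,
\qquad H=N\,\langle C\zeta^{\sigma_3/4}\rangle .
\end{equation}
Since $JC\,i^{\sigma_3}=C$, the matrix $H$ has no jump. It is
$\bigO(|z-d_j|^{-1/2})$, hence analytic, and $\det H=1$. Thus $P$ has the same
jumps as $S$ in the disk, and $PN^{-1}=I+\bigO(1/n)$ on its boundary.

At $b_j$ we use the same formulas with two changes. We replace $\phi_j$ by
$\int_{b_j}^z\phi_j'$, which does not alter $e^{n\phi_j}$. Then
$\zeta'(b_j)=-c_{b_j}^{2/3}$, so the orientation of the rays is reversed. To
compensate, we replace $\Psi$ and $C$ by $\sigma_3\Psi\sigma_3$ and
$\sigma_3C\sigma_3$.

Finally let $R=SP^{-1}$ in the four disks and $R=SN^{-1}$ outside them. Then
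$R$ is analytic in the disks and across the parts of $I_1$ and $I_2$ outside
the closed disks. Its jump is $I+\bigO(1/n)$ on the four circles. On the rest of
its contour the jump is $I+\bigO(e^{-cn(1+|z|)})$ for some $c>0$, by the signs of
$\Re\phi_j$ and the growth of $V$. The small norm estimate gives
\begin{equation}\label{R}
R=I+\bigO(1/n)\quad\text{uniformly on compact sets off the contour of } R .
\end{equation}

\section{Asymptotics for eigenvalue statistics}\label{sec:stat}

For real $x,y$ near $I_j$ put $\chi=\frac12(V_j+\Re G_{j'})$ and
\[
\widehat K_n(x,y)=e^{n(\chi(y)-\chi(x))}K_n(x,y).
\]
This conjugation does not change the correlation functions. We state the
conclusions of \cite[Theorem 8.1]{M} with the normalizations of \cite{BK2}.

\begin{theorem}\label{thm:univ}
Assume conditions A--C. In particular one may take $V=x^4/4$, $n_1=n_2=n/2$ and
any $a>(32/27)^{1/4}$.
\begin{enumerate}
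\item The mean density $\frac1nK_n(x,x)$ converges to $\rho(x)$ for every real
$x$.
\item If $\xi$ is an interior point of $I_1\cup I_2$, then
\[
\lim_{n\to\infty}\frac1{n\rho(\xi)}\,
\widehat K_n\Bigl(\xi+\frac u{n\rho(\xi)},\ \xi+\frac v{n\rho(\xi)}\Bigr)
=\frac{\sin\pi(u-v)}{\pi(u-v)} .
\]
\item If $\delta$ is an endpoint, then, with the sign $+$ at a right endpoint
and $-$ at a left endpoint,
\[
\lim_{n\to\infty}\frac1{(c_\delta n)^{2/3}}\,
\widehat K_n\Bigl(\delta\pm\frac u{(c_\delta n)^{2/3}},\
\delta\pm\frac v{(c_\delta n)^{2/3}}\Bigr)
=\frac{\Ai(u)\Ai'(v)-\Ai'(u)\Ai(v)}{u-v}.
\]
\end{enumerate}
The limits in (2) and (3) are uniform for $u,v$ in bounded subsets of $\R$.
\end{theorem}

{\bf Proof}

All boundary values are taken from above. In terms of $T$, \eqref{kernel} reads
\begin{equation}\label{KT}
K_n(x,y)=\frac{e^{n(G(x)-G(y))}}{2\pi i(x-y)}\sum_{m=1}^2e^{-n\phi_m(y)}
\bigl[T(y)^{-1}T(x)\bigr]_{m0}.
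\end{equation}
On the real axis near $I_j$ we have $G=\chi-\phi_j/2+\text{const}$. So, with
$F=T\langle e^{-n\phi_j\sigma_3/2}\rangle$,
\[
2\pi i(x-y)\widehat K_n(x,y)=\bigl[F(y)^{-1}F(x)\bigr]_{j0}
+e^{n\phi_j(y)/2-n\phi_{j'}(y)}\bigl[F(y)^{-1}F(x)\bigr]_{j'0}.
\]
In the scalings (2) and (3) the exponential is bounded, because
$n\Re\phi_j=\bigO(1)$ and $\Re\phi_{j'}>0$. In each case we shall write
$F=Q\langle\Phi\rangle$, where $\Phi$ is a bounded $2\times2$ matrix of
determinant $1$ and $Q(y)^{-1}Q(x)=I+\bigO(\lambda_n|x-y|)$. If
$(\psi_1,\psi_2)^T$ is the first column of $\Phi$, it then follows that
\begin{equation}\label{CD}
\widehat K_n(x,y)=\frac{\psi_1(y)\psi_2(x)-\psi_2(y)\psi_1(x)}{2\pi i(x-y)}
+\bigO(\lambda_n).
\end{equation}

{\bf Proof of (2):} Take the closed disks so small that they miss $\xi$. Near
$\xi$ we have $T=RN(I+e^{n\phi_j}E_{j0})$, so we may take $Q=RN$ and
$(\psi_1,\psi_2)=(e^{-n\phi_j/2},e^{n\phi_j/2})$. By \eqref{R} and Cauchy's
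estimate, $\lambda_n=1$ is admissible. With \eqref{phi}, formula \eqref{CD}
becomes
\begin{equation}\label{sine}
\widehat K_n(x,y)=\frac{\sin\bigl(\pi n\int_y^x\rho\,ds\bigr)}{\pi(x-y)}+\bigO(1),
\end{equation}
and (2) follows.

\medskip

{\bf Proof of (3):} Near $\delta=d_j$ take $Q=RH\langle n^{\sigma_3/6}\rangle$,
for which $\lambda_n=n^{1/3}$ is admissible. By \eqref{local},
$\Phi=\Psi_+(n^{2/3}\zeta)$ to the right of $\delta$, and
$\Phi=\Psi_+(n^{2/3}\zeta)\sm1011$ to the left. Both are values of the entire
continuation of $\Psi$ from the sector $0<\arg\zeta<2\pi/3$. Hence
$(\psi_1,\psi_2)=\sqrt{2\pi}\,(\Ai,-i\Ai')$, evaluated at $n^{2/3}\zeta$. Since
$n^{2/3}\zeta(\delta+u(c_\delta n)^{-2/3})\to u$, formula \eqref{CD} gives (3).
At $\delta=b_j$ we use the modified $\phi_j$ and continue $\Psi$ from the sector
$-2\pi/3<\arg\zeta<0$. Conjugation by $\sigma_3$ changes the sign of $\psi_2$,
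and the scaling changes the sign of $x-y$, so the limit is the same.

\medskip

{\bf Proof of (1):} At interior points use \eqref{sine}, and at the endpoints use
(3). If $x\notin I_1\cup I_2$, then $\Re\phi_1$ and $\Re\phi_2$ are both positive
near $x$. Choose the closed disks to miss $x$, and let both $\Gamma_1$ and
$\Gamma_2$ make a further small detour above $x$. Then $T=RN$ is analytic and
bounded near $x$, and \eqref{KT} shows that $K_n(x,x)$ is exponentially small.
$\Box$

\medskip

{\bf Remark:} We have kept the ratios $n_j/n$ fixed, as they are in the quartic
theorem. The conditional analysis in \cite{M} also allows $n_j/n\to x_j$, on the
assumption that the ideal situation holds for all nearby ratios. That extension
is not needed here.

\begin{thebibliography}{99}

\bibitem{ALT1} A. I. Aptekarev, V. G. Lysov and D. N. Tulyakov,
{\it Global eigenvalue distribution regime of random matrices with an anharmonic
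potential and an external source}, Teoret. Mat. Fiz. {\bf 159} (2009), 34--57.

\bibitem{ALT2} A. I. Aptekarev, V. G. Lysov and D. N. Tulyakov,
{\it Random matrices with external source and the asymptotic behaviour of
multiple orthogonal polynomials}, Sb. Math. {\bf 202} (2011), 155--206.

\bibitem{BDK} P. Bleher, S. Delvaux and A. B. J. Kuijlaars,
{\it Random matrix model with external source and a constrained vector
equilibrium problem}, Comm. Pure Appl. Math. {\bf 64} (2011), 116--160;
arXiv:1001.1238.

\bibitem{BK1} P. M. Bleher and A. B. J. Kuijlaars,
{\it Random matrices with external source and multiple orthogonal polynomials},
Int. Math. Res. Not. (2004), no. 3, 109--129.

\bibitem{BK2} P. M. Bleher and A. B. J. Kuijlaars,
{\it Large $n$ limit of Gaussian random matrices with external source, part I},
Comm. Math. Phys. {\bf 252} (2004), 43--76; arXiv:math-ph/0402042.

\bibitem{D} P. Deift,
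{\it Orthogonal Polynomials and Random Matrices: A Riemann--Hilbert Approach},
Courant Lecture Notes {\bf 3}, 1999.

\bibitem{DKMVZ} P. Deift, T. Kriecherbauer, K. T.-R. McLaughlin, S. Venakides and
X. Zhou, {\it Strong asymptotics of orthogonal polynomials with respect to
exponential weights}, Comm. Pure Appl. Math. {\bf 52} (1999), 1491--1552.

\bibitem{EKR} B. Eynard, T. Kimura and S. Ribault, {\it Random matrices},
arXiv:1510.04430.

\bibitem{EO} B. Eynard and N. Orantin,
{\it Algebraic methods in random matrices and enumerative geometry},
arXiv:0811.3531.

\bibitem{MFS} A. Mart\'{\i}nez-Finkelshtein and G. L. F. Silva,
{\it Spectral curves, variational problems and the Hermitian matrix model with
external source}, Comm. Math. Phys. {\bf 383} (2021); arXiv:1907.08108.

\bibitem{M} K. T.-R. McLaughlin,
{\it Asymptotic analysis of random matrices with external source and a family of
algebraic curves}, Nonlinearity {\bf 20} (2007), 1547--1571;
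arXiv:math-ph/0610050. Statement numbers refer to the arXiv version.

\bibitem{P} L. A. Pastur, {\it The spectrum of random matrices},
Teoret. Mat. Fiz. {\bf 10} (1972), 102--112.

\bibitem{ZJ} P. Zinn-Justin,
{\it Random Hermitian matrices in an external field},
Nuclear Phys. B {\bf 497} (1997), 725--732.

\end{thebibliography}

\end{document}
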